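\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,cite}
\usepackage{hyperref}
\DeclarePairedDelimiter{\ket}{\lvert}{\rangle}
\DeclarePairedDelimiter{\bra}{\langle}{\rvert}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\USp}{USp}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\UOSp}{UOSp}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bu}{{\bullet}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
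\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\title{\bf Global supergroups, orbits and optimal circuits for superqubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A superqubit extends the qubit by one odd level. We determine which unitary supergroups can act globally on $n$ superqubits, which states they generate, and at what cost. The only locally invariant inner product is indefinite, so the compact supergroup proposed by Borsten, Br\'adler and Duff must be replaced by a non-compact form, which is $\UOSp(4,1|4)$ for $n=2$. We list all connected unitary supergroups containing the local one and classify the orbits of the orthosymplectic supergroup on all Grassmann-valued states. For odd $n$ there is a single orbit. For even $n$ the concurrence is conserved, and transitivity requires the special unitary supergroup or one ancilla. Nearest-neighbour two-superqubit gates are exactly universal: $\Theta(3^n)$ gates are necessary and sufficient to prepare the states reachable from $\ket{0\ldots0}$, and $\Theta(9^n)$ to implement all transformations, independently of the Grassmann algebra.
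\end{abstract}

\tableofcontents

\section{Introduction}

A superqubit \cite{BDDR,Tsirelson,Bradler} has two even basis states $\ket0,\ket1$ and one odd basis state $\ket\bu$. Its amplitudes are Grassmann numbers and it transforms under $\UOSp(2|1)$. Since the local supergroup $[\UOSp(2|1)]^n$ cannot create entanglement, a larger one is needed. Borsten, Br\'adler and Duff \cite{BBD} proposed the compact supergroup $\UOSp(\frac{3^n+1}{2}|\frac{3^n-1}{2})$. They argued that its bosonic subgroup is transitive on the ordinary $n$-qubit states, and gave examples of entangled states for $n=2$. Later work \cite{DV} has developed the formalism and its entanglement measures. To our knowledge, neither the possible global supergroups, nor their orbits on the full state space, nor the cost of reaching a state has been determined.

Here we solve these three problems for every $n$. A correction is needed first. For $n\geq2$ the compact supergroup does not contain the local one, because the locally invariant inner product is indefinite (Proposition~\ref{prop:form}). Let $\cG_n$ be the unitary orthosymplectic supergroup of the correct signature. Our results are as follows.
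\begin{enumerate}
\item A connected global supergroup is specified by a partition of the superqubits into blocks, a choice of $\UOSp$ or $\SU$ on each block, and an optional phase (Theorem~\ref{thm:groups}).
\item The orbits of $\cG_n$ on all normalised states are classified, up to sign, by a module and a tensor built from the amplitudes (Theorem~\ref{thm:orbits}). For odd $n$ there is one orbit, which extends the transitivity statement of \cite{BBD} from qubit states to all superqubit states. For even $n$ that statement fails: the orbit of $\ket{0\ldots0}$ is exactly the zero set of a quadratic invariant.
\item Gates from $\cG_2$ on neighbouring sites prepare any state in that orbit in $O(3^n)$ steps, and implement any element of $\cG_n$ in $O(9^n)$ steps. Both orders are optimal (Theorem~\ref{thm:circuits}).
\end{enumerate}

That indefinite forms arise in tensor products of grade star representations goes back to Scheunert, Nahm and Rittenberg \cite{SNR}. Proposition~\ref{prop:form} applies their observation to superqubits. The closest precedents for Theorem~\ref{thm:groups} are the qubit classification of Bremner, Dodd, Nielsen and Bacon \cite{BDNB}, and Shchepochkina's theorem \cite{Shch} that $\mathfrak{osp}(V_1)\oplus\mathfrak{osp}(V_2)$ is maximal in $\mathfrak{osp}(V_1\otimes V_2)$, which is the main part of the case $n=2$.

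Section~\ref{sec:qubits} recalls the situation for qubits. Section~\ref{sec:super} sets up the invariant forms and the supergroup $\cG_n$. The two classifications are proved in Section~\ref{sec:global} and the gate counts in Section~\ref{sec:circuits}.

\section{Qubits and entangling interactions}\label{sec:qubits}

The local group $[\SU(2)]^n$ preserves the bilinear form $\varepsilon^{\otimes n}$. The connected group of unitaries preserving this form is $\USp(2^n)$ for odd $n$ and $\SO(2^n)$ for even $n$. An interaction that entangles all $n$ qubits generates, together with local unitaries and up to a phase, either this group or $\SU(2^n)$ \cite{BDNB}. The symplectic group is transitive on states \cite{AD}. The orthogonal group is not, since it conserves the concurrence $|\psi^t\varepsilon^{\otimes n}\psi|$ \cite{BB}.

The orbits of such groups are governed by Witt's theorem \cite{Scharlau}, which we use in the following form.

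\medskip\noindent\textbf{Witt's theorem.} \emph{Let $E$ be a finite-dimensional non-degenerate real symmetric or quaternionic Hermitian space, of any signature. If two injective linear maps $f,f':W\to E$ pull the form back to the same, possibly degenerate, form on $W$, then $f'=uf$ for an isometry $u$ of $E$.}
\medskip

For ordinary $d$-level systems, preparing a generic state takes $\Theta(d^n)$ two-site gates and implementing a generic unitary takes $\Theta(d^{2n})$ \cite{BOB}. We shall borrow two ideas from this subject: uniformly controlled rotations \cite{BVMS}, and Knill's reduction of unitary synthesis to state preparation \cite{Knill}.

\section{Supergroups}\label{sec:super}

\subsection{Grassmann numbers and supermatrices}

We follow the conventions of \cite{BBD}. Let $\Lambda$ be the complex Grassmann algebra on a finite, non-zero number of pairs $\theta_i,\theta_i^\#$. The superstar is antilinear, with $(ab)^\#=a^\#b^\#$ and $a^{\#\#}=(-)^aa$. The Grassmann numbers with zero body form a nilpotent ideal $\m$, and a subscript $B$ denotes the body. Even supermatrices have supertranspose and superadjoint
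\begin{equation}
\begin{bmatrix}A&B\\C&D\end{bmatrix}^{st}=\begin{bmatrix}A^t&C^t\\-B^t&D^t\end{bmatrix},\qquad X^\ddag=X^{\#st},
\end{equation}
and a homogeneous column $\phi=(a|b)$ has $\phi^{st}=(a^t,(-)^\phi b^t)$.

Let $V$ be the complex graded space spanned by $\ket0,\ket1,\ket\bu$, and let $H=V^{\otimes n}=H^0\oplus H^1$ be its graded tensor power. A basis is labelled by strings $y\in\{0,1,\bu\}^n$. We write $k(y)$ for the number of bullets in $y$, so that $\ket y$ has grade $k(y)$ mod 2. We write $\bar y$ for $y$ with $0$ and $1$ exchanged. The matrix units are $E_{yz}$, and $P_y=E_{yy}$. On a single site we use $N=P_\bu$ and $Z=P_0-P_1$.

Supervectors $\psi=\sum_y\ket y\psi_y$ belong to $F=H\otimes\Lambda$. A vector or matrix is called \emph{complex} if it has no soul.

\subsection{Invariant forms}

The supergroup $\UOSp(2|1)$ preserves two forms on even supervectors,
\begin{equation}\label{eq:single}
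\phi_0^\#\psi_0+\phi_1^\#\psi_1+\phi_\bu^\#\psi_\bu,\qquad
\phi_0\psi_1-\phi_1\psi_0+\phi_\bu\psi_\bu .
\end{equation}
Multiply $n$ copies of either form and move the factors belonging to $\phi$ to the left. A term with $k$ bullets requires $k(k-1)/2$ exchanges of odd numbers. The tensor product forms are therefore
\begin{equation}\label{eq:forms}
\langle\phi|\psi\rangle=\phi^\ddag h\psi=\sum_ys_y\phi_y^\#\psi_y,\qquad
(\phi,\psi)=\phi^{st}G\psi=\sum_ys_y\epsilon_y\phi_y\psi_{\bar y},
\end{equation}
where the sums are written for even $\phi$ and
\begin{equation}
s_y=(-)^{k(y)(k(y)-1)/2},\qquad \epsilon_y=(-)^{\text{number of 1s in }y}.
\end{equation}
Both forms are invariant under the local supergroup. A \emph{state} is an even supervector with $\langle\psi|\psi\rangle=1$.

\begin{proposition}\label{prop:form}
Any even supermatrix $h'$ with $U^\ddag h'U=h'$ for all $U\in[\UOSp(2|1)]^n$ has body proportional to $h$. The signatures $(p_+,p_-)$ of $h$ on $H^0$ and $(q_+,q_-)$ on $H^1$ are given by
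\begin{equation}
p_++p_-=\tfrac{3^n+1}2,\qquad q_++q_-=\tfrac{3^n-1}2,\qquad (p_+-p_-)+i(q_+-q_-)=(2+i)^n .
\end{equation}
For $n\geq2$, no change of basis places the local supergroup inside the compact $\UOSp(\frac{3^n+1}2|\frac{3^n-1}2)$.
\end{proposition}

\begin{proof}
The matrix $h^{-1}h'$ commutes with the local supergroup. Taking terms of lowest Grassmann degree shows that its body commutes with the local superalgebra. The associative algebra generated by $\mathfrak{osp}(2|1)$ is $\End V$, so the local superalgebra generates $\End H$, and this body is a scalar.

There are $\binom nk2^{n-k}$ strings with $k$ bullets, and $s_y=+,+,-,-$ for $k\equiv0,1,2,3$ mod 4. The binomial theorem gives the signatures. Finally, a subgroup of a conjugate of the compact supergroup preserves a form whose body is definite on $H^0$, whereas $p_+,p_->0$ for $n\geq2$.
\end{proof}

Reversing the sign of $\phi_\bu^\#\psi_\bu$ in \eqref{eq:single}, as in \cite{BDDR}, multiplies $s_y$ by $(-)^{k(y)}$ and leaves the signature on $H^0$ unchanged.

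The two forms are related by the antilinear map $(J\phi)_y=\epsilon_y\phi_{\bar y}^\#$. Since $\epsilon_y\epsilon_{\bar y}=(-)^{n-k(y)}$, for even $\phi$ we have
\begin{equation}\label{eq:J}
\langle\phi|\psi\rangle=(J\phi,\psi),\qquad (J\phi,J\psi)=(\phi,\psi)^\#,\qquad J^2\psi=(-)^{n+\psi}\psi .
\end{equation}
If both vectors are even, $(\psi,\phi)=(-)^n(\phi,\psi)$. On the sector of $H$ with $k\equiv n$ mod 2, the matrix $G$ is symmetric and $J$ is a real structure. We call this the \emph{orthogonal sector}. Its dimension is odd. On the other, \emph{symplectic}, sector $G$ is antisymmetric and $J$ is a quaternionic structure. Witt's theorem applies to each sector.

\subsection{Unitary orthosymplectic supergroups of indefinite signature}

Define $\sigma$ by $(X\phi,\psi)=(-)^{X\phi}(\phi,\sigma(X)\psi)$. It is a graded anti-involution, with
\begin{equation}\label{eq:sigma}
\sigma(E_{yz})=\pm E_{\bar z\bar y},\qquad\sigma(P_y)=P_{\bar y},\qquad\sigma(X\otimes Y)=\sigma(X)\otimes\sigma(Y).
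\end{equation}
On even supermatrices $\sigma(X)=G^{-1}X^{st}G$, and $X\mapsto JXJ^{-1}$ is an involution commuting with $\sigma$. By \emph{averaging} $X$ we mean replacing it with $\frac12(X+JXJ^{-1})$.

The complex orthosymplectic superalgebra is $\g=\{X\in\End H\mid\sigma(X)=-X\}$. Its even part is $\g^0=\mathfrak{so}\oplus\mathfrak{sp}$. Restriction to $H^0$ identifies its odd part $\g^1$ with $\Hom(H^0,H^1)$, an irreducible $\g^0$-module. We set
\begin{equation}
\cG_n=\UOSp(p_+,p_-|q_+,q_-):=\{U\text{ even}\mid U^{st}GU=G,\ U^\ddag hU=h,\ \Ber U=1\}.
\end{equation}
The first two conditions are equivalent to $\sigma(U)U=1$ and $UJ=JU$. They imply $\Ber U=\pm1$. As $\Ber(-1)=-1$, dropping the third condition gives the group $\pm\cG_n$. The body $\cB_n$ of $\cG_n$ is listed for small $n$ in Table~\ref{tab:bodies}. For $n\geq2$ it has two components. We write $\cB_n^\circ$ and $\cG_n^\circ$ for the identity components.

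\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
$n$&$(p_+,p_-|q_+,q_-)$&$\cB_n$\\
\hline
1&$(2,0|1,0)$&$\USp(2)$\\
2&$(4,1|4,0)$&$\SO(4,1)\times\USp(4)$\\
3&$(8,6|12,1)$&$\USp(8,6)\times\SO(12,1)$\\
4&$(17,24|32,8)$&$\SO(17,24)\times\USp(32,8)$\\
\hline
\end{tabular}
\caption{Signatures and bodies. The arguments of $\USp$ are complex dimensions.}\label{tab:bodies}
\end{table}

Because the forms are tensor products, $\cG_m$ acting on any $m$ sites is a subgroup of $\cG_n$. The graded swap $\ket{ab}\mapsto(-)^{ab}\ket{ba}$ preserves both forms and has determinant 1 on each sector, so it belongs to $\cG_2$. Let $\g_{ij}\subset\g$ be the orthosymplectic superalgebra of sites $i$ and $j$.

\begin{lemma}\label{lem:generate}
Let $\{i,j\}$ run over the edges of a connected graph on $n\geq2$ sites. Then the $\g^0_{ij}$ generate $\g^0$, and the $\g_{ij}$ generate $\g$.
\end{lemma}

\begin{proof}
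Let $\fl$ be the complex Lie algebra generated by the $\g^0_{ij}$. The swap on an edge lies in the connected group $\SO(5,\C)\times\Sp(4,\C)$ of $\g^0_{ij}$, so it normalises $\fl$. Hence $\fl$ is invariant under all permutations of the sites and contains $\g^0_{ij}$ for all pairs.

The diagonal matrices in $\g^0$ form a Cartan subalgebra. Let $e_y$ be the weight of $\ket y$, so that $e_{\bar y}=-e_y$. Every root has the form $e_y-e_z$ with $y,z$ of equal grade.

Take two-site strings $y,z$ such that, at each of the two sites, exactly one of them has a bullet. Then $\fl$ contains
\begin{equation}
(E_{yz}-\sigma E_{yz})\otimes1=\sum_x\big(E_{yz}\otimes P_x-\sigma(E_{yz})\otimes P_{\bar x}\big),
\end{equation}
where $x$ runs over strings on the other sites. The term labelled $x$ is a non-zero root vector for $e_{yx}-e_{zx}$. For $i>2$ the element $N_1Z_i\in\g^0_{1i}$ acts on it with eigenvalue $(N(y_1)-N(z_1))Z(x_i)$. The first factor is $\pm1$ and the second determines $x_i$. The terms thus have distinct joint eigenvalues, so each lies in $\fl$.

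It follows that $\fl$ contains the root space of $e_y-e_z$ whenever the $n$-site strings $y,z$ differ by changing two letters, each to or from a bullet. Such moves connect all strings of a given grade: they connect the bullet patterns, and two moves on the same pair of sites can exchange a $0$ for a $1$. Every root $\alpha$ is therefore a sum $\sum\beta_l$ of roots whose root spaces lie in $\fl$.

We induct on the length of the sum. Some $\beta_l$ has positive scalar product with $\alpha$. Then either $\alpha=\beta_l$, or $\alpha-\beta_l$ is a root given by a shorter sum and $[\g_{\alpha-\beta_l},\g_{\beta_l}]=\g_\alpha$. Hence $\fl=\g^0$. The second assertion follows from the irreducibility of $\g^1$.
\end{proof}

\section{Global supergroups and their orbits}\label{sec:global}

\subsection{All global supergroups}

For a set $\Delta$ of sites, let $H_\Delta$ be their tensor product and let $\g_\Delta$ be its orthosymplectic superalgebra.

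\begin{theorem}\label{thm:groups}
The Lie superalgebras $\fl$ with $[\mathfrak{osp}(2|1)]^n\subseteq\fl\subseteq\mathfrak{gl}(H)$ are exactly
\begin{equation}\label{eq:list}
\fl=\mathfrak z\oplus\bigoplus_{\Delta}\fl_\Delta,
\end{equation}
where $\Delta$ runs over the blocks of a partition of the sites, each $\fl_\Delta$ is $\g_\Delta$ or $\mathfrak{sl}(H_\Delta)$, and $\mathfrak z$ is $0$ or $\C1$.
\end{theorem}

\begin{proof}
Under $\mathfrak{osp}(2|1)$ we have $\End V=I\oplus A\oplus S$, with irreducible summands of dimensions $1,5,3$. Here $I=\C1$, $A=\mathfrak{osp}(2|1)$, and $S$ consists of the supertraceless matrices fixed by $\sigma$. They contain the diagonal matrices
\begin{equation}\label{eq:d}
d_I=1,\quad d_A=Z,\quad d_S=1+N,\qquad\text{with}\qquad d_A^2=2-d_S,\quad d_S^2=3d_S-2 .
\end{equation}
We have $[A,A]=[S,S]=A$. Indeed, $[S,S]$ is an ideal of the simple superalgebra $A$, and it is non-zero because $d_S$ commutes with no non-zero odd matrix.

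Consequently $\End H$ is the direct sum of the modules $L_w=w_1\otimes\cdots\otimes w_n$, with $w\in\{I,A,S\}^n$. Each factor has odd dimension, hence no odd automorphism, so $L_w$ is irreducible under the local superalgebra. Restricting to the individual sites shows that the $L_w$ are inequivalent. Thus $\fl$ is a sum of some of the $L_w$. Call $\{i\mid w_i\neq I\}$ the support of $w$.

Suppose that $L_w\subseteq\fl$ and that $i\neq j$ lie in its support. Put $D=\bigotimes_{l\neq i}d_{w_l}$. For $X,Y\in w_i$,
\begin{equation}
[X\otimes D,Y\otimes D]=[X,Y]\otimes D^2 .
\end{equation}
By \eqref{eq:d}, $D^2$ has a non-zero component with $S$ at site $j$ and $I$ elsewhere. So $\fl$ contains $A_iS_j$, and likewise $S_iA_j$. By \eqref{eq:sigma} it then contains $\g_{ij}=A_i\oplus A_j\oplus A_iS_j\oplus S_iA_j$.

Join two sites whenever they lie in the support of one such $w$, and let the blocks $\Delta$ be the connected components. Then $\fl$ has the form \eqref{eq:list}, with $\fl_\Delta=\fl\cap\mathfrak{sl}(H_\Delta)$. Lemma~\ref{lem:generate} gives $\g_\Delta\subseteq\fl_\Delta$.

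If this inclusion is strict, $\fl_\Delta$ contains some $L_w\neq\C1$ on which $\sigma=+1$. It therefore contains a non-scalar diagonal matrix $D$ with $D(y)=D(\bar y)$. Now
\begin{equation}
[D,E_{yz}-\sigma E_{yz}]=(D(y)-D(z))(E_{yz}+\sigma E_{yz}),
\end{equation}
so $E_{yz}\in\fl_\Delta$ whenever $D(y)\neq D(z)$. If $D(y)=D(z)$ and $y\neq z$, choose $x$ with $D(x)\neq D(y)$ and use $E_{yz}=[E_{yx},E_{xz}]$. The off-diagonal matrix units generate $\mathfrak{sl}(H_\Delta)$.

Conversely, each space \eqref{eq:list} is a superalgebra containing the local one.
\end{proof}

The adjoint for $\langle\,|\,\rangle$ is $X\mapsto\sigma(JXJ^{-1})$, and it preserves each $L_w\otimes\Lambda$. Every $\fl$ in \eqref{eq:list} therefore defines a connected unitary supergroup, generated by the exponentials of the even anti-Hermitian elements of $\fl\otimes\Lambda$. These are the \emph{connected global supergroups}. Exactly four have a single block:
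\begin{equation}
\cG_n^\circ,\qquad\cG_n^\circ\cdot\Un(1),\qquad\SU(p_+,p_-|q_+,q_-),\qquad\Un(p_+,p_-|q_+,q_-).
\end{equation}
In particular, $\cG_n^\circ$ is the unique smallest connected global supergroup that couples all $n$ superqubits.

\subsection{Orbits}

For a state $\psi$ define
\begin{equation}
Q(\psi)=(\psi,\psi).
\end{equation}
This vanishes for odd $n$. For even $n$ its modulus on ordinary qubit states is the concurrence.

Call $\psi$ \emph{regular} if $\psi_B$ and $J\psi_B$ are linearly independent. For odd $n$ every state is regular, since $J^2=-1$ on $H^0$. For even $n$ a state which is not regular has $|Q(\psi)_B|=1$. The non-regular states include all those with a Bell body, and to classify them we need a finer invariant. Put
\begin{equation}
v_y=\big(\psi_y,(J\psi)_y\big)\in\Lambda^2,\qquad M_\psi=\sum_yv_y\Lambda\subseteq\Lambda^2,\qquad
T_\psi=\sum_ys_y\epsilon_y\,v_y\otimes v_{\bar y}\in M_\psi\otimes_\Lambda M_\psi ,
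\end{equation}
where $\Lambda^2=\Lambda\oplus\Lambda$. The image of $T_\psi$ in $\Lambda^2\otimes_\Lambda\Lambda^2$ is the Gram matrix of $\psi$ and $J\psi$,
\begin{equation}\label{eq:gram}
\begin{bmatrix}Q&(-)^n\\1&Q^\#\end{bmatrix}.
\end{equation}
When $M_\psi$ is not free, $T_\psi$ can carry more information than this matrix.

\begin{theorem}\label{thm:orbits}
Let $\psi$ and $\chi$ be $n$-superqubit states.
\begin{enumerate}
\item[(a)] We have $\chi=\pm U\psi$ for some $U\in\cG_n$ if and only if $M_\psi=M_\chi$ and $T_\psi=T_\chi$.
\item[(b)] For odd $n$, the supergroup $\cG_n^\circ$ is transitive on all states.
\item[(c)] For even $n$, two regular states lie on the same $\cG_n$ orbit if and only if $Q(\psi)=Q(\chi)$. The orbit of $\ket{0\ldots0}$ is the set of all states with $Q=0$.
\end{enumerate}
Two regular states with the same body and the same $Q$ are related by an element of $\cG_n$ with body $1$.
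\end{theorem}

\begin{proof}
Define an even $\Lambda$-linear map
\begin{equation}
\pi_\psi:F\to\Lambda^2,\qquad\pi_\psi(\phi)=\big((\psi,\phi),(J\psi,\phi)\big).
\end{equation}
It determines $\psi$, and its image is $M_\psi$. By \eqref{eq:J}, $\pi_\psi J=J'\pi_\psi$, where $J'(a,b)=((-)^nb^\#,a^\#)$.

Identify $F\otimes_\Lambda F$ with $\End_\Lambda F$ by letting $a\otimes b$ act as $\phi\mapsto a\,(b,\phi)$. Let $\Omega$ be the tensor corresponding to the identity. For even $X,Y$, the tensor $(X\otimes Y)\Omega$ corresponds to $X\sigma(Y)$. Expanding in the basis gives
\begin{equation}
(\pi_\psi\otimes\pi_\psi)\Omega=(-)^nT_\psi .
\end{equation}
For $U\in\pm\cG_n$ we have $\pi_{U\psi}=\pi_\psi U^{-1}$ and $(U\otimes U)\Omega=\Omega$. So $M_\psi$ and $T_\psi$ are invariant.

Conversely, suppose that $M_\psi=M_\chi=M$ and $T_\psi=T_\chi$.

\emph{The body.} Reduction modulo $\m$ gives two surjections $\bar\pi_\psi,\bar\pi_\chi:H\to M/M\m$. They preserve the grading, intertwine $J$ with $J'$, and send $\Omega$ to the same tensor. Their transposes are thus injections into $H^*$ which pull the form $\Omega$ back to the same form. They respect the real structure on one sector and the quaternionic structure on the other. Witt's theorem gives $u\in\pm\cB_n$ with $\bar\pi_\chi=\bar\pi_\psi u^{-1}$. Replace $\psi$ by $u\psi$, and write $\pi=\pi_\psi$ and $K=\ker\pi$.

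\emph{A first lift.} The image of $\pi_\chi-\pi$ now lies in $M\m=\pi(F\m)$. Since $F$ is free, $\pi_\chi=\pi W$ for an even $W$ with body 1. After averaging, $W$ commutes with $J$.

The equality of the tensors says that $(W\otimes W)\Omega-\Omega$ is annihilated by the map $\pi\otimes\pi:F\otimes F\to M\otimes M$. By right exactness, the kernel of this map is the image of $K\otimes F+F\otimes K$. Hence $W\sigma(W)-1=R_1+\sigma(R_2)$, with $R_1,R_2$ even and $\pi R_1=\pi R_2=0$. The left side is fixed by $\sigma$ and commutes with $J$. Averaging $\frac12(R_1+R_2)$, we obtain $R$ with
\begin{equation}\label{eq:defect}
W\sigma(W)=1+R+\sigma(R),\qquad\pi R=0,\qquad RJ=JR .
\end{equation}

We may arrange that $R_B=0$. Let $K_B$ be the image of $K$ in $H$. By lifting a homogeneous basis of $K_B$ and averaging, choose an even $p$ with
\begin{equation}\label{eq:p}
\pi p=0,\qquad pJ=Jp,\qquad p_B|_{K_B}=1 .
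\end{equation}
The body of \eqref{eq:defect} gives $\sigma(R_B)=-R_B$. The image of $R_B$ lies in $K_B$, so $p_BR_B=R_B$, and applying $\sigma$ gives $R_B\sigma(p_B)=R_B$. Subtracting $pR_B\sigma(p)$ from $R$ therefore removes its body and preserves \eqref{eq:defect}.

\emph{The soul.} Put $E=R+\sigma(R)$ and
\begin{equation}
W'=(1-R)W,\qquad R'=-RE+\tfrac12R(1+E)\sigma(R).
\end{equation}
Then $\pi W'=\pi_\chi$. Expanding $(1-R)(1+E)(1-\sigma(R))$ shows that $W',R'$ again satisfy \eqref{eq:defect}. If $R$ has entries in $\m^r$, then $R'$ has entries in $\m^{2r}$. After finitely many steps $R=0$. Then $W\in\cG_n$ has body 1 and $\chi=W^{-1}\psi$. This proves (a).

\emph{Regular states.} For a regular state, two of the $v_y$ have independent bodies, so $M_\psi=\Lambda^2$ and $T_\psi$ is the matrix \eqref{eq:gram}. The only condition on $u$ is then $u\psi_B=\chi_B$. If the bodies agree we can take $u=1$, which proves the last assertion.

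For odd $n$ we can take $u$ to be trivial on $H^1$. It then lies in the connected group $\USp(p_+,p_-)$, and (b) follows.

For even $n$, the real vectors in $H^0$ orthogonal to $\psi_B$ and $J\psi_B$ form a space of dimension at least 3, whose radical has dimension at most 2. One of them is non-null. Composing with its reflection if necessary, we obtain $u\in\cB_n$. Finally, every state with $Q=0$ is regular. This proves (c).
\end{proof}

\begin{corollary}\label{cor:transitive}
A connected global supergroup has all ordinary $n$-qubit states on one orbit if and only if it contains $\cG_n^\circ$, for odd $n$, or $\SU(p_+,p_-|q_+,q_-)$, for even $n$. In that case it is transitive on all $n$-superqubit states.
\end{corollary}

\begin{proof}
With more than one block, product states remain products across the blocks. For even $n$, the supergroup $\cG_n^\circ\cdot\Un(1)$ preserves $|Q_B|$, which is 0 on $e=\ket{0\ldots0}$ and 1 on $(\ket{0\ldots0}+\ket{1\ldots1})/\sqrt2$. Necessity now follows from Theorem~\ref{thm:groups}.

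Given Theorem~\ref{thm:orbits}(b), it remains to prove that the special unitary supergroup is transitive. An element of $\SU(p_+,p_-)$ takes the body of any state to $e$. Suppose that $\psi=e+\delta$, with $\delta\in F\m^r$, and let $c=\langle e|\delta\rangle$. Normalisation gives $c+c^\#\in\m^{r+1}$. The matrix
\begin{equation}
X=\ket\delta\bra e-\ket e\bra\delta-\tfrac12(c-c^\#)(P_{0\ldots0}+P_{1\ldots1})
\end{equation}
is anti-Hermitian and supertraceless, and $Xe\equiv\delta$ mod $\m^{r+1}$. So $\exp(-X)\psi\equiv e$ mod $\m^{r+1}$, and we conclude by induction.
\end{proof}

\subsection{Two superqubits: $\UOSp(4,1|4)\supset\UOSp_A(2|1)\times\UOSp_B(2|1)$}\label{sec:two}

The differences from \cite{BBD} can be checked by hand for $n=2$. For odd $\alpha,\beta$, consider the product of two normalised superqubits,
\begin{equation}
\big[\ket0(1-\tfrac12\alpha^\#\alpha)+\ket\bu\alpha\big]\otimes\big[\ket0(1-\tfrac12\beta^\#\beta)+\ket\bu\beta\big].
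\end{equation}
It is obtained from $\ket{00}$ by a local transformation. Since $(\alpha\beta)^\#\alpha\beta=-\alpha^\#\alpha\,\beta^\#\beta$, the unsigned sum is
\begin{equation}
\sum_y\psi_y^\#\psi_y=1-2\alpha^\#\alpha\,\beta^\#\beta ,
\end{equation}
whereas the norm \eqref{eq:forms} equals 1. Correspondingly, in the $9\times9$ matrix for the local subalgebra in Section 4.2 of \cite{BBD}, the odd generators of the two parties do not commute: the $(0\bu,\bu0)$ entry of their commutator is non-zero.

The quadratic invariant is
\begin{equation}
Q=2(\psi_{00}\psi_{11}-\psi_{01}\psi_{10}+\psi_{0\bu}\psi_{1\bu}+\psi_{\bu0}\psi_{\bu1})-\psi_{\bu\bu}^2 .
\end{equation}
Up to normalisation and conventions, this is the superdeterminant of \cite{BDDR}. Because it is conserved, $\cG_2$ cannot take $\ket{00}$ to a Bell state, or to the state used in \cite{Tsirelson}. The same obstruction applies to the compact supergroup, whose bilinear form also restricts to $\varepsilon\otimes\varepsilon$. The transitivity argument in \cite{BBD} uses the reality of Schmidt coefficients. However, the real representation of $\SO(5)$ consists of the vectors fixed by $J$, and the two-qubit states among them are all maximally entangled.

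For Bell bodies, $Q$ is not a complete invariant. Let $\lambda=\theta_1\theta_1^\#$, so that $\lambda^\#=\lambda$ and $\lambda^2=0$. The states
\begin{equation}
\Phi=\tfrac1{\sqrt2}(\ket{00}+\ket{11}),\qquad\Phi'=\Phi+\tfrac{i\lambda}{\sqrt2}(\ket{01}-\ket{10})
\end{equation}
have the same body and $Q=1$. They lie on different orbits, since $(\lambda,-\lambda)$ belongs to $M_{\Phi'}$ but not to $M_\Phi=(1,1)\Lambda$.

Finally, $\cG_2^\circ$ contains the boosts in the plane of $\Phi$ and $\ket{\bu\bu}$. They act as
\begin{equation}\label{eq:boost}
\ket{00}\longmapsto\cosh^2\tfrac t2\,\ket{00}+\sinh^2\tfrac t2\,\ket{11}+\tfrac1{\sqrt2}\sinh t\,\ket{\bu\bu}.
\end{equation}
For $t\neq0$ this state is entangled, although $Q=0$. Its last term contributes $-\frac12\sinh^2t$ to the norm. By Theorem~\ref{thm:groups}, every connected global supergroup with a block of two or more sites contains these boosts.

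\section{Generating states and transformations}\label{sec:circuits}

Arrange the superqubits on a line. A \emph{gate} is an element of $\cG_2$ acting on two neighbouring sites, and a \emph{circuit} is a product of gates.

\begin{theorem}\label{thm:circuits}
There is a constant $c$, independent of $n\geq2$ and of $\Lambda$, with the following properties.
\begin{enumerate}
\item[(a)] Any two regular states on the same $\cG_n$ orbit are related by a circuit of at most $c\,3^n$ gates.
\item[(b)] Every element of $\cG_n$ is a circuit of at most $c\,9^n$ gates.
\end{enumerate}
Both orders of growth are optimal, the first on every regular orbit.
\end{theorem}

For odd $n$, every state can therefore be prepared exactly from $\ket{0\ldots0}$ with $O(3^n)$ gates. For even $n$, applying this to $\psi\otimes\ket0$ shows that one ancilla, returned to $\ket0$, suffices for the same conclusion. By Theorem~\ref{thm:orbits}(c), the ancilla is needed precisely when $Q(\psi)\neq0$.

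We first reduce the Grassmann part of the problem to linear algebra. We then treat a bounded number of sites, construct controlled gates, and assemble the circuits.

\subsection{Lifting from the body}

For a $J$-invariant subalgebra $\fh\subseteq\g$, let $\fh(\m^r)$ consist of the even elements of $\fh\otimes\m^r$ which commute with $J$. Taking logarithms shows that $\exp\g(\m^r)$ is the subgroup of $\cG_n$ congruent to 1 modulo $\m^r$.

A \emph{frame} is a finite list of pairs $(b_i,\fh_i)$, where $b_i\in\cB_n$ and $\fh_i=\g_{\Delta_i}$ for a set $\Delta_i$ of sites. Its \emph{span} is $\sum_ib_i\fh_ib_i^{-1}$. It has \emph{cost} at most $\ell$ if every product
\begin{equation}\label{eq:frame}
\prod_ib_iu_ib_i^{-1},\qquad u_i\in\exp\fh_i(\m),
\end{equation}
is a circuit of at most $\ell$ gates. Concatenating frames adds their spans and their costs. Conjugating a frame by a complex circuit conjugates its span and adds at most twice the length of that circuit to its cost.

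\begin{lemma}\label{lem:lift}
Consider a frame of cost $\ell$ and span $\mathfrak s$.
\begin{enumerate}
\item[(a)] If $\mathfrak s=\g$, every element of $\cG_n$ with body $1$ is a circuit of at most $\ell$ gates.
\item[(b)] Let $\omega$ be a regular complex state and $\fk_\omega=\{X\in\g\mid X\omega=XJ\omega=0\}$. If $\mathfrak s+\fk_\omega=\g$, any two states with body $\omega$ and equal $Q$ are related by a circuit of at most $\ell$ gates.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $U=e^YC$, with $C$ of the form \eqref{eq:frame} and $Y\in\g(\m^r)$. This holds initially with $C=1$ and $r=1$. Write $Y=\sum b_iY_ib_i^{-1}$. After averaging, $Y_i\in\fh_i(\m^r)$. Replacing each $u_i$ by $e^{Y_i}u_i$ gives a product $C'$ of the same form, with $C'\equiv e^YC$ mod $\m^{r+1}$. This raises $r$ without adding gates, and the process terminates.

(b) By Theorem~\ref{thm:orbits} we can start from $\chi=e^YC\psi$, with $C=1$ and $r=1$. At each step the decomposition of $Y$ now has an additional term $Y_0\in\fk_\omega(\m^r)$.

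Choose $p$ for $\psi$ as in \eqref{eq:p}. Since $\pi_\psi$ maps onto the free module $\Lambda^2$, we have $K_B=\{\omega,J\omega\}^\perp$. Every element of $\fk_\omega$ has image in this space, so $p_BY_0\sigma(p_B)=Y_0$. Also $\sigma(p)\psi=0$, because $\pi_\psi p=0$. Hence $S=\exp(pY_0\sigma(p))\in\cG_n$ fixes $\psi$, and $C'S\equiv e^YC$ mod $\m^{r+1}$. Thus $\chi=e^{Y'}C'\psi$ with $Y'\in\g(\m^{r+1})$, and the induction continues.
\end{proof}

\subsection{A bounded number of superqubits}

We use a standard consequence of the inverse function theorem. If the Lie algebras of finitely many connected subgroups generate that of a connected Lie group, then some fixed product of these subgroups contains a neighbourhood of 1. Every compact subset is then covered by products of bounded length.

\begin{lemma}\label{lem:bounded}
For each fixed $n\geq2$, all elements of $\cG_n$ are circuits of bounded length, and the bound is independent of $\Lambda$.
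\end{lemma}

\begin{proof}
We may assume $n\geq3$. Use the Cartan decomposition $\cB_n^\circ=\cK\exp(\fa)\cK$ \cite{Knapp}. Here $\cK$ is the compact subgroup of ordinary unitary matrices in $\cB_n^\circ$, and $\fa$ is a maximal abelian space of ordinary Hermitian matrices in its Lie algebra. By Lemma~\ref{lem:generate}, the elements of $\cK$ have bounded length.

Choose $\fa$ to contain the generator $Y$ of the two-site boost \eqref{eq:boost}. It acts non-trivially on both sectors, so it has a non-zero component in both simple factors. The restricted Weyl group of each factor is realised in $\cK$, and acts irreducibly and non-trivially on the corresponding part of $\fa$. Hence $\fa$ has a basis of $\cK$-conjugates of $Y$. As $e^{tY}$ is a single gate for every $t$, the elements of $\exp\fa$ have bounded length.

To reach the other component of $\cB_n$, use the gate equal to $-1$ on $\Phi$ and $\ket{\bu\bu}$ and to $+1$ on their orthogonal complement. On the orthogonal sector of $H$, its $-1$ eigenspace has signature $(d,d)$, where $d$ is the dimension of the orthogonal sector for $n-2$ sites. Since $d$ is odd, the gate is not in $\cB_n^\circ$.

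Finally, $\g=\mathfrak{so}\oplus\mathfrak{sp}\oplus\g^1$ is a sum of inequivalent irreducible $\cB_n$-modules, and $\g_{12}$ projects non-trivially to each. So finitely many $\cB_n$-conjugates of $\g_{12}$ span $\g$. Apply Lemma~\ref{lem:lift}(a) to the resulting frame.
\end{proof}

In proving the upper bounds we may now assume $n\geq6$.

\subsection{Controlled gates}

Fix $5\leq m\leq n$. Call sites $1,\ldots,5$ the \emph{target}, and let $x$ and $\nu$ denote strings on the control sites $6,\ldots,m$. For a matrix $X$ on the target put
\begin{equation}
X_x=X\otimes P_x-\sigma(X)\otimes P_{\bar x}\in\g,\qquad\text{so that}\qquad\sum_xX_x=(X-\sigma X)\otimes1 .
\end{equation}
Fix a target string $y\neq\bar y$. For a control site $i$ and a letter $a$, define
\begin{equation}
C_{i,a}=1-2\big(P_y\otimes P^{(i)}_a+P_{\bar y}\otimes P^{(i)}_{\bar a}\big),\qquad c_\nu=\prod_{i=6}^mC_{i,\nu_i}.
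\end{equation}
These are commuting diagonal involutions in $\cB_n$. Each $C_{i,a}$ acts on six sites, so by Lemma~\ref{lem:bounded} and swaps it takes $O(i)$ gates.

If $X$ is a combination of $E_{yz}$ and $E_{zy}$, with $z\neq y,\bar y$, then
\begin{equation}\label{eq:signs}
c_\nu\big((X-\sigma X)\otimes1\big)c_\nu=\sum_xf_\nu(x)X_x,\qquad f_\nu(x)=\prod_i(1-2\delta_{x_i\nu_i}).
\end{equation}
The $3\times3$ matrix $(1-2\delta_{ab})$ has eigenvalues $1,-2,-2$. The $f_\nu$ therefore form a basis of the functions of $x$.

Order the strings $\nu$ lexicographically, with site $m$ varying most slowly. The letter at site $i$ then changes $O(3^{m-i})$ times. After cancelling adjacent factors, any product
\begin{equation}\label{eq:multiplex}
\prod_\nu c_\nu u_\nu c_\nu,\qquad u_\nu\in\cG_5\text{ on the target},
\end{equation}
takes $O(3^m)+\sum_iO(i\,3^{m-i})=O(3^m)$ gates.

For $r\in\mathbb Z/4$, let $D_r$ be spanned by the target strings other than $\bu^5$ with $k\equiv r$. Each $D_r$ is $J$-invariant and $h$ is definite on it. Let $\mathcal U=\prod_r\SU(D_r)$, acting trivially on $\ket{\bu^5}$. Let $\mathcal U^J$ be its subgroup commuting with $J$, a product of compact $\SO$ and $\USp$ groups.

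\begin{lemma}\label{lem:control}
Suppose that $u_x\in\mathcal U$ and $u_{\bar x}=Ju_xJ^{-1}$ for all $x$. Then $\sum_xu_x\otimes P_x$ is a circuit of $O(3^m)$ complex gates.
\end{lemma}

\begin{proof}
Let $X=\zeta E_{yz}-\zeta^*E_{zy}$, where $\zeta\in\{1,i\}$ and the strings $y,z$ belong to the same $D_r$, with $z\neq y,\bar y$. Then $X$ and $-\sigma X=JXJ^{-1}$ act on disjoint sets of basis vectors, so all the $X_x$ commute. Take $u_\nu=\exp t_\nu(X-\sigma X)$ in \eqref{eq:multiplex}. By \eqref{eq:signs} we obtain $\exp\sum_x\vartheta_xX_x$, with arbitrary real $\vartheta_x$, in $O(3^m)$ gates.

From each pair $x\neq\bar x$ choose one member $x$, and set $\vartheta_{\bar x}=0$. The block of this operator at $x$ is $\exp\vartheta_xX$, and the block at $\bar x$ is its $J$-conjugate. At the unique string with $x=\bar x$, the block is $\exp\vartheta_x(X-\sigma X)$.

The matrices $X$ generate the Lie algebra of $\mathcal U$. The matrices $X-\sigma X$ generate that of $\mathcal U^J$, since they supply all roots $\pm e_y\pm e_z$ with $z\neq y,\bar y$ in each factor. Both groups are compact and connected. So one fixed finite sequence of matrices $X$, with suitable angles, produces every element of either group. Apply the construction once for each member of this sequence, choosing the angles separately for each block.
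\end{proof}

\begin{lemma}\label{lem:body}
Let $v\in H$ be homogeneous, with $v$ and $Jv$ linearly independent. For any $b\in\cB_n$, a circuit of $O(3^n)$ complex gates sends $v$ to $bv$.
\end{lemma}

\begin{proof}
Let $D_r'\subset D_r$ be spanned by the strings ending in a bullet. These spaces are $J$-invariant, with dimensions $8,16,32,24$.

Write a vector on $m$ sites as $\sum_xv_x\otimes\ket x$. For each pair $x\neq\bar x$, choose $u_x\in\mathcal U$ taking the $D_r$ components of both $v_x$ and $J^{-1}v_{\bar x}$ into $D_r'$, for all $r$. Then $u_{\bar x}=Ju_xJ^{-1}$ does the same for $v_{\bar x}$. For $x=\bar x$, each component of $v_x$ lies in a complexified real plane or in a quaternionic line, and an element of $\mathcal U^J$ moves it into $D_r'$.

After the circuit of Lemma~\ref{lem:control}, the fifth site is in the state $\ket\bu$. Swap it to position $m$. Doing this for $m=n,n-1,\ldots,5$ takes $O(3^n)$ gates in total, and brings $v$ to the form $\phi\otimes\ket{\bu\ldots\bu}$, with $\phi$ on four sites. In the same way, bring $bv$ to $\phi'\otimes\ket{\bu\ldots\bu}$.

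The pairs $(\phi,J\phi)$ and $(\phi',J\phi')$ are each independent, lie in the same sector and have the same Gram matrix. By Witt's theorem an element of $\cB_4$ sends $\phi$ to $\phi'$, the determinant being adjusted by a reflection as in Theorem~\ref{thm:orbits}(c). By Lemma~\ref{lem:bounded} it takes $O(1)$ gates.
\end{proof}

\subsection{States}

\begin{proof}[Proof of Theorem~\ref{thm:circuits}(a)]
Take $m=n$, and let $\mathcal O$ be the $\cB_n$ orbit containing the bodies of the two states. We shall find $\omega\in\mathcal O$ and a frame of cost $O(3^n)$ with $\mathfrak s+\fk_\omega=\g$. Lemma~\ref{lem:body} then brings both bodies to $\omega$, and Lemma~\ref{lem:lift}(b) completes the circuit.

\emph{Choice of $\omega$.} We claim that there is $\omega\in\mathcal O$ whose target components $\omega_x$ and $(J\omega)_x$ are linearly independent for every $x$. Take any $v\in\mathcal O$. Under $\cB_n^\circ$, the module $\bigwedge^2H^0$ is irreducible in the orthogonal case. In the symplectic case it is the sum of an invariant line and an irreducible traceless part. The bivector $v\wedge Jv$ has rank two and so is not invariant. Its orbit therefore spans all of $\bigwedge^2H^0$ in the first case, and at least the traceless part in the second.

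In either case the span contains $\ket{yx}\wedge\ket{zx}$ for target strings of the appropriate grade with $z\neq y,\bar y$. So for each $x$ the real-analytic function $b\mapsto(bv)_x\wedge(Jbv)_x$ is not identically zero on the connected group $\cB_n^\circ$. Choose $b$ outside the finitely many zero sets and put $\omega=bv$.

\emph{Odd directions.} For each even target string $y$, the pairs $(c_\nu,\g_{\{1,\ldots,5\}})$ form a frame of cost $O(3^n)$, by \eqref{eq:multiplex}. Here $y\neq\bar y$, because $\bu^5$ is odd. Concatenate these frames, whose number does not depend on $n$, and call the result $\mathcal F$. By \eqref{eq:signs}, its span contains $X_x$ for all $x$ and all odd target matrices $X$.

The vectors $\omega_x$, $\omega_{\bar x}$, $(J\omega)_x$ and $(J\omega)_{\bar x}$ lie in one sector of the target. Let $X$ map this sector to the other one and vanish on the other. By \eqref{eq:sigma}, $\sigma(X)$ vanishes on the first sector, so
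\begin{equation}
X_x\omega=X\omega_x\otimes\ket x,\qquad X_xJ\omega=X(J\omega)_x\otimes\ket x .
\end{equation}
By the choice of $\omega$, the two target vectors on the right can be prescribed freely. Summing over $x$, we find that
\begin{equation}\label{eq:onto}
Y\mapsto(Y\omega,YJ\omega)\quad\text{maps the odd part of the span of $\mathcal F$ onto }H^1\oplus H^1 .
\end{equation}
Hence this span, together with $\fk_\omega$, contains $\g^1$.

\emph{Even directions.} By Lemma~\ref{lem:body}, complex circuits of some length $\ell=O(3^n)$ take $\omega$ to every point of $\mathcal O$. There are finitely many ways to place $\ell$ gates on the line. By Sard's theorem, for one placement the map $(g_1,\ldots,g_\ell)\mapsto g_\ell\cdots g_1\omega$ has surjective derivative at some point.

At that point put $b_i=(g_i\cdots g_1)^{-1}$, and let $\fh_i$ be the superalgebra of the two sites on which $g_i$ acts. After complexification, surjectivity says that
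\begin{equation}
\sum_ib_i\fh_i^0b_i^{-1}+\fk_\omega^0=\g^0 .
\end{equation}
Since $b_i^{-1}b_{i+1}=g_{i+1}^{-1}$, this frame has cost at most $3\ell$. Concatenating it with $\mathcal F$ gives the required frame.

\emph{Optimality.} The real dimension of $H^0$ is $3^n+1$. By Theorem~\ref{thm:orbits}, $\mathcal O$ is cut out among the regular vectors by one or three independent real equations, so $\dim\mathcal O\geq3^n-2$. The body of a gate has $\dim\cB_2=20$ parameters. From any fixed starting state, almost every body in $\mathcal O$ therefore needs at least $(3^n-2)/20$ gates.
\end{proof}

\subsection{Transformations}

\begin{proof}[Proof of Theorem~\ref{thm:circuits}(b)]
\emph{The body.} For an $n$-site string $y\neq\bar y$, put $t_y(\vartheta)=\exp i\vartheta(P_y-P_{\bar y})$. Call any $\cB_n$-conjugate of such a matrix a \emph{rotation}.

Each rotation takes $O(3^n)$ gates. By Witt's theorem, strings $y\neq\bar y$ with equal $k(y)$ mod 4 give conjugate matrices. So we may take $y$ to have bullets on all control sites, and then $t_y(\vartheta)$ is covered by Lemma~\ref{lem:control}. The conjugate $bt_y(\vartheta)b^{-1}$ depends on $b$ only through $b\ket y$. We may therefore replace $b$ by the circuit of Lemma~\ref{lem:body}.

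The $t_y(\vartheta)$ generate a maximal torus of $\cK$, so every element of $\cK$ is a product of at most $3^n$ rotations. We can choose $\fa$ to have a basis of at most $3^n$ boost generators, each mixing one positive and one negative line, real or quaternionic. For any real multiple $Y$ of such a generator, there is a rotation $w$ through $\pi$ which equals $-1$ on the positive line and $+1$ on the negative line. Then $wYw^{-1}=-Y$, and
\begin{equation}
e^{2Y}=(e^Ywe^{-Y})\,w^{-1}
\end{equation}
is a product of two rotations. By the Cartan decomposition, every element of $\cB_n^\circ$ takes $O(9^n)$ gates. One further gate reaches the other component, as in Lemma~\ref{lem:bounded}.

\emph{The soul.} By Lemma~\ref{lem:lift}(a), it suffices to find a frame of cost $O(9^n)$ with span $\g$. The Sard argument above, applied to $\cB_n$ in place of $\mathcal O$, gives a frame of this cost whose span contains $\g^0$.

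For the odd part, choose $\omega$ as above in the orbit of $\ket{0\ldots0}$. Let $\Pi$ be the orthogonal projection onto the non-degenerate plane spanned by $\omega$ and $J\omega$. Then $w=1-2\Pi$ is a rotation. The concatenation of $\mathcal F$ and $w\mathcal Fw$ has cost $O(3^n)$. For odd $Y$ in the span of $\mathcal F$, the matrix $Y-wYw$ restricts to $2Y\Pi$ on $H^0$. By \eqref{eq:onto}, the span of the concatenated frame contains every element of $\g^1\cong\Hom(H^0,H^1)$ of the form
\begin{equation}
\phi\mapsto\xi\,(\omega,\phi),\qquad\xi\in H^1 .
\end{equation}

Since $H^0$ is irreducible, the orbit of $\omega$ contains a basis of $H^0$. Conjugate the frame by the circuits of Lemma~\ref{lem:body} taking $\omega$ to these $(3^n+1)/2$ basis vectors. The resulting frames together span $\g^1$, at total cost $O(9^n)$.

\emph{Optimality.} We have $\dim\cB_n=9^n/4+O(3^n)$, while the body of each gate has 20 parameters.
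\end{proof}

\section{Conclusions}

We have classified the connected unitary supergroups that contain the local operations on $n$ superqubits. The smallest one coupling all sites is orthosymplectic, as anticipated in \cite{BBD}, but its signature is indefinite and is read off from $(2+i)^n$. For odd $n$ it generates every Grassmann-valued state. For even $n$ the supergroup $\cG_n$ generates from $\ket{0\ldots0}$ exactly the states with $Q=0$, and the smallest transitive supergroup is special unitary. The states and transformations of $\cG_n$ require the same orders of two-site gates as those of ordinary qutrits, however many Grassmann generators are present.

Two questions are not settled here. For non-regular states, which occur only for even $n$, our only bound on circuits within an orbit is the $O(9^n)$ of Theorem~\ref{thm:circuits}(b). We have also not supplied a probability interpretation. It was suggested in \cite{Bradler} that a larger supergroup might resolve the problem of negative probabilities for several superqubits. Theorem~\ref{thm:groups} and \eqref{eq:boost} show that, on the same state space, any connected global supergroup that couples two sites produces negative weights already in the body.

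\end{document}
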